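\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Lie}{\mathfrak{L}}

\begin{document}

\title[Stability and flexibility of Hermite-Einstein metrics]{Stability and flexibility of Hermite-Einstein almost-K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every almost-complex structure close to that of a compact Hermite-Einstein almost-K\"ahler $4$-manifold of non-positive Hermitian scalar curvature carries an almost-K\"ahler metric of constant Hermitian scalar curvature. This removes the cohomological hypothesis from a theorem of Lejmi, by letting the symplectic class move. We then determine, in all dimensions $2n\geqslant4$ and for all signs of the curvature, exactly which Hermite-Einstein metrics are stable with the symplectic form fixed. Finally, we prove that the Hermitian Ricci form can be prescribed by a $C^0$-small change of the almost-complex structure. In particular, every compact symplectic manifold has a compatible metric of constant Hermitian scalar curvature.
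\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$, and let $AK_\omega$ be the space of almost-complex structures $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Such an almost-K\"ahler metric has a Hermitian Ricci form $\rho^\nabla$, which is closed and represents $2\pi c_1(M)$, and a Hermitian scalar curvature $s^\nabla$, the trace of $\rho^\nabla$. Following \cite{lej}, we call the metric Hermite-Einstein (HEAK) when $\rho^\nabla=\lambda\omega$ for a constant $\lambda$. In that case $s^\nabla=2n\lambda$.

By the work of Fujiki and Donaldson \cite{don,fuj}, $s^\nabla$ is a moment map for the action of the Hamiltonian group on $AK_\omega$. This makes the metrics with constant $s^\nabla$ the natural substitute for K\"ahler metrics of constant scalar curvature. When there are no holomorphic vector fields, the latter persist under small deformations of the complex structure, by Fujiki--Schumacher \cite{fuj-sch} and LeBrun--Simanca \cite{leb-sim}.

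Non-integrable deformations were studied by Lejmi in dimension $4$, starting from an extremal K\"ahler metric in \cite{lej1} and from a HEAK metric in \cite{lej2}. Let $h^-_J$ be the dimension of the space of closed $J$-anti-invariant $2$-forms \cite{dra-li-zha}. The main theorem of \cite{lej2} concerns a smooth family $J_t\in AK_\omega$ such that $J_0$ is HEAK with $\lambda\leqslant0$ and $h^-_{J_t}=b^+-1$ for all small $t$. It provides, for small $t$, a smooth family $\tilde J_t\in AK_\omega$ of constant Hermitian scalar curvature, with $\tilde J_0=J_0$ and $\tilde J_t$ diffeomorphic to $J_t$. The same hypothesis on $h^-_{J_t}$ appears in the deformation theorem of Albanese--Barbaro--Lejmi \cite{alb-bar-lej}. It is restrictive when $b^+>1$, since $h^-_J=0$ for a generic almost-complex structure \cite{tan-wan-zha-zhu}.

Our first result needs no assumption on the deformation. We say that a HEAK metric is {\it non-degenerate} if $2\lambda$ is not a positive eigenvalue of its Laplacian on functions. {\it This is automatic when $\lambda\leqslant0$.} In dimension $4$, let $H\subset H^2(M,\mathbb{R})$ be the $(b^+-1)$-dimensional space of classes of harmonic self-dual forms of the HEAK metric which are orthogonal to $[\omega]$. We let the symplectic class move along $H$, as Donaldson did for the Calabi--Yau equation \cite{don2}.

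\begin{theorem}\label{th1}
Let $(\omega,J_0)$ be a non-degenerate HEAK metric on a compact $4$-manifold. For every almost-complex structure $J$ close enough to $J_0$ in the $C^\infty$-topology, there is a unique $J$-compatible symplectic form $\omega_J$ near $\omega$ such that $[\omega_J]\in[\omega]+H$ and $(\omega_J,J)$ has constant Hermitian scalar curvature. It depends smoothly on $J$, and $\omega_{J_0}=\omega$. If $J\in AK_\omega$ and $h^-_J=b^+-1$, then $[\omega_J]=[\omega]$.
\end{theorem}

Here $J$ need not be $\omega$-compatible. The last sentence and Moser's lemma give back the theorem of \cite{lej2}.

One would like to keep the symplectic form fixed, and to allow any sign and any dimension. We call a HEAK metric $(\omega,J_0)$ {\it stable} if, for every smooth family $J_t\in AK_\omega$ through $J_0$, there is a smooth isotopy $\phi_t$, defined for small $t$ and with $\phi_0=\mathrm{id}$, such that $\tilde J_t=\phi_t^\ast J_t$ lies in $AK_\omega$ and has constant Hermitian scalar curvature. The stable metrics can be described completely.

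\begin{theorem}\label{th2}
A HEAK metric on a compact manifold of dimension $2n\geqslant4$ is stable if and only if $2n=4$, $b^+=1$ and the metric is non-degenerate.
\end{theorem}

So the motion of the class in Theorem \ref{th1} is unavoidable whenever $b^+>1$. In Example \ref{ex1} we show that, even if arbitrary diffeomorphisms are allowed in place of isotopies, the hypothesis of \cite{lej2} can neither be dropped nor be imposed at $t=0$ only.

All of these obstructions disappear if $\tilde J_t$ is required to be $C^0$-close to $J_t$ instead of diffeomorphic to it. One can then prescribe the whole Hermitian Ricci form, for all time.

\begin{theorem}\label{th3}
Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\geqslant4$ and let $\sigma$ be any closed $2$-form representing $2\pi c_1(M)$. Every smooth family $J_t\in AK_\omega$, $0\leqslant t\leqslant1$, can be approximated, uniformly on $[0,1]\times M$, by smooth families $\tilde J_t\in AK_\omega$ whose Hermitian Ricci form equals $\sigma$ for all $t$. Moreover, one may impose either one of the following:
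\begin{enumerate}
\item[(a)] no $\tilde J_t$ has a non-zero Hamiltonian Killing vector field;
\item[(b)] $\tilde J_0=J_0$, provided that the Hermitian Ricci form of $J_0$ is $\sigma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\geqslant4$.
\begin{enumerate}
\item[(i)] The metrics of constant Hermitian scalar curvature are $C^0$-dense in $AK_\omega$.
\item[(ii)] If $2\pi c_1(M)=\lambda[\omega]$, the non-degenerate HEAK metrics are $C^0$-dense in $AK_\omega$. If also $2n=4$, every $J$ in a $C^\infty$-open and $C^0$-dense subset of $AK_\omega$ has a compatible symplectic form of constant Hermitian scalar curvature.
\item[(iii)] If $2\pi c_1(M)=\lambda[\omega]$ with $\lambda>0$, there is a degenerate HEAK metric with no non-zero Hamiltonian Killing vector field.
\end{enumerate}
\end{corollary}

For a K\"ahler--Einstein metric, the eigenfunctions with eigenvalue $2\lambda$ are Killing potentials. Whether this extends to HEAK metrics was left open in \cite{lej2,alb-bar-lej}, and (iii) shows that it does not. Earlier non-integrable metrics with constant $s^\nabla$ were obtained from local symmetry \cite{lej}, by deformation \cite{lej1,lej2} or by gluing \cite{ver}. For the {\it Riemannian} scalar curvature of almost-K\"ahler metrics, flexibility results in the spirit of Lohkamp \cite{loh} are due to Kim and Kim--Sung \cite{kim,kim-sun}. Our proof of Theorem \ref{th3} adapts the spirals of Nash \cite{nas} (see also \cite{gro}). It uses only finitely many of them, and removes the error by solving an elliptic system.

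\section{Preliminaries}

All manifolds are compact, connected and without boundary. We keep the conventions of \cite{lej,lej2}. Thus $J\alpha=-\alpha\circ J$ on $1$-forms and $d^cf=Jdf$. We write $\Delta^g=d\delta^g+\delta^gd$ for the Laplacian, $\mathbb{G}$ for its Green operator and $\Lambda_\omega$ for the contraction with $\omega$, so that $\Lambda_\omega\omega=n$ and $\Lambda_\omega dd^cf=-\Delta^gf$. The Hamiltonian vector field of $u$ is $X_u=J\,\mathrm{grad}\,u$. Functions are integrated against $\omega^n/n!$, and a subscript $0$ on a space of functions means zero integral. H\"older spaces $C^{k,\gamma}$ are taken with $\gamma=\frac14$.

For $J\in AK_\omega$, let $V_J$ be the bundle of $g$-symmetric endomorphisms of $TM$ which anticommute with $J$. Its space of smooth sections $\mathcal{T}_J$ is the tangent space of $AK_\omega$. It carries the products
\[
\langle h,k\rangle=\int_M\tr(hk),\qquad \Omega(h,k)=\langle Jh,k\rangle,
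\]
the second of which is skew. If $S\in\mathcal{T}_J$, then $Je^S$ lies in $AK_\omega$ and induces the metric $g(\cdot,e^S\cdot)$. In a unitary frame the elements of $V_J$ are the complex symmetric matrices. Hence, for any tangent vector $e\neq0$, the map $h\mapsto he$ is onto the tangent space.

We use the following facts from \cite[Theorem 2.6]{gar-sal-tra}. An almost-complex structure $J$ and a positive volume form $\nu$ determine, naturally with respect to diffeomorphisms, a closed $2$-form $\rho(J,\nu)$ in the class $2\pi c_1(M,J)$. It is a smooth function of the $2$-jets of $J$ and $\nu$, and
\begin{equation}\label{eq1}
\rho(J,e^F\nu)=\rho(J,\nu)-\tfrac12\,dJdF.
\end{equation}
For $J\in AK_\omega$, the form $\rho^\nabla_J=\rho(J,\omega^n)$ is the Hermitian Ricci form. Let $D$ be a torsion-free connection preserving $\omega^n$, and put $(\mathrm{div}^Dh)(Y)=\tr\big(X\mapsto(D_Xh)Y\big)$. Then the $1$-form
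\begin{equation}\label{eq2}
\mathcal{D}_Jh=\tfrac12\,\mathrm{div}^Dh+\tfrac14\tr(hJ\,DJ)
\end{equation}
does not depend on $D$, and along any path in $AK_\omega$
\begin{equation}\label{eq3}
\tfrac{d}{dt}\rho^\nabla_{J_t}=d\,\mathcal{D}_{J_t}\dot J_t .
\end{equation}
For the Levi-Civita connection, \eqref{eq2} reads $\mathcal{D}_Jh=-\frac12\delta^gh$, and \eqref{eq3} is Mohsen's formula. The symbol $h\mapsto\frac{\sqrt{-1}}{2}\,\xi\circ h$ of $\mathcal{D}_J$ is onto, so $\mathcal{D}_J\mathcal{D}_J^\ast$ is an elliptic operator on $1$-forms.

For any symplectic form $\tilde\omega$ inducing the orientation of $J$, compatible with $J$ or not, we define $s^\nabla(\tilde\omega,J)$ by
\begin{equation}\label{eq4}
s^\nabla(\tilde\omega,J)\,\tilde\omega^n=2n\,\rho(J,\tilde\omega^n)\wedge\tilde\omega^{n-1}.
\end{equation}
For compatible pairs this is the Hermitian scalar curvature. When it is constant, its value depends only on $[\tilde\omega]$ and $c_1$.

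The derivative of $s^\nabla$ along $AK_\omega$ is $\mathcal{S}h=2\Lambda_\omega d\mathcal{D}_Jh=-\delta^gJ\delta^gh$. Integration by parts gives the moment map identity \cite{don,fuj}
\begin{equation}\label{eq5}
\int_Mu\,\mathcal{S}h=-\tfrac12\,\Omega(\Lie_{X_u}J,h),\qquad\text{that is,}\qquad \mathcal{S}^\ast u=-\tfrac12J\Lie_{X_u}J .
\end{equation}
At a unit covector with dual vector $e$, the symbol of $\mathcal{S}$ is the non-zero linear form $h\mapsto-g(he,Je)$. Therefore $\mathcal{S}\mathcal{S}^\ast$ is elliptic, and
\begin{equation}\label{eq6}
\mathrm{im}\,\mathcal{S}=\mathrm{im}\,\mathcal{S}\mathcal{S}^\ast=\mathcal{K}^\perp\subset C^\infty_0(M),
\end{equation}
where $\mathcal{K}$ is the finite-dimensional space of $u\in C_0^\infty(M)$ such that $X_u$ is Killing.

Now let $(\omega,J)$ be HEAK, and vary $\omega$ in the direction of a closed $2$-form $\psi$. Put $f=\Lambda_\omega\psi$. The volume form varies by $f\omega^n$. By \eqref{eq1} and \eqref{eq4}, $\dot s^\nabla+2n\lambda f=\Delta^gf+2(n-1)\lambda f$. Thus, as in \cite{lej2},
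\begin{equation}\label{eq7}
\dot s^\nabla=L(\Lambda_\omega\psi),\qquad L=\Delta^g-2\lambda .
\end{equation}
We regard $L$ as an operator on $C^\infty_0(M)$. It is invertible exactly when the metric is non-degenerate. Finally, if $X_u$ is Killing, then $\rho^\nabla(X_u,\cdot)=-\frac12d\Delta^gu$ by \cite[Lemma 2.6]{lej}. For a HEAK metric this gives
\begin{equation}\label{eq8}
\mathcal{K}\subset\ker L .
\end{equation}

\section{Closed $J$-invariant $2$-forms}

In this section $(\omega,J,g)$ is any almost-K\"ahler metric. We first recall the almost-K\"ahler potentials of \cite{lej2}. Put
\[
Pf=-d\,\mathbb{G}\,d^cf .
\]
This is a classical pseudodifferential operator of order zero. Its principal symbol at a unit covector $\xi$ is $\xi\wedge J\xi$.

\begin{lemma}[\cite{lej2}]\label{l1}
Every exact $J$-invariant $2$-form $\psi$ satisfies $\psi=P(\Lambda_\omega\psi)$.
\end{lemma}
\begin{proof}
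We have $d^c\psi=JdJ\psi=0$. The almost-K\"ahler identity $[\Lambda_\omega,d^c]=\delta^g$ then gives $\delta^g\psi=-d^c\Lambda_\omega\psi$. Since $\psi$ is exact, $\psi=d\mathbb{G}\delta^g\psi$.
\end{proof}

The form $Pf$ is not $J$-invariant in general. In dimension $4$ we correct this by enlarging the space of exact forms. Let $H$ be defined from $g$ as in the Introduction. For $k\geqslant2$, let $Z^k$ be the Banach space of closed $2$-forms of class $C^{k,\gamma}$ whose cohomology class lies in $H$. We write $\psi^{J,-}$ for the $J$-anti-invariant part of $\psi$.

\begin{lemma}\label{l2}
If $2n=4$, the map $\psi\mapsto(\psi^{J,-},\Lambda_\omega\psi)$ is an isomorphism from $Z^k$ onto $C^{k,\gamma}(\Lambda^{J,-}M)\times C_0^{k,\gamma}(M)$.
\end{lemma}
\begin{proof}
The self-dual part of $\psi$ is $\psi^+=\psi^{J,-}+\frac12(\Lambda_\omega\psi)\,\omega$. For $\psi\in Z^k$ it is $L^2$-orthogonal to $\omega$, because $[\psi]\cdot[\omega]=0$. So we must show that every self-dual form $\chi$ orthogonal to $\omega$ equals $\psi^+$ for exactly one $\psi\in Z^k$.

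On self-dual forms $\Delta^g=2(d\delta^g)^+$. Hence we can take for $\psi$ the sum of $2d\delta^g\mathbb{G}\chi$ and the harmonic part of $\chi$. If $\psi\in Z^k$ and $\psi^+=0$, then $0\leqslant[\psi]^2=-\|\psi\|^2_{L^2}$, so $\psi=0$.
\end{proof}

In higher dimension there is a pointwise constraint. Let $\mathcal{N}$ be a $TM$-valued $2$-form with $\mathcal{N}(JX,Y)=-J\mathcal{N}(X,Y)$, such as the Nijenhuis tensor $N_J$. Then $\mathcal{N}$ is determined by its restriction $\Lambda^2T^{0,1}M\to T^{1,0}M$. For a $2$-form $\psi$, define the $(0,3)$-form
\[
(\psi\cdot\mathcal{N})(X,Y,Z)=\sum_{\text{cyclic}}\psi\big(\mathcal{N}(X,Y),Z\big),\qquad X,Y,Z\in T^{0,1}M .
\]
If $\psi$ is $J$-invariant, then $d\psi(X,Y,Z)=-\sum_{\text{cyclic}}\psi([X,Y]^{1,0},Z)$ for vector fields of type $(0,1)$. Hence
\begin{equation}\label{eq9}
\psi\cdot N_J=0\qquad\text{for every closed $J$-invariant }\psi .
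\end{equation}

\begin{lemma}\label{l3}
If $2n\geqslant6$ and $\mathcal{N}\not\equiv0$, then $\{f:Pf\cdot\mathcal{N}=0\}$ has infinite codimension in $C^\infty_0(M)$.
\end{lemma}
\begin{proof}
Otherwise the pseudodifferential operator $f\mapsto Pf\cdot\mathcal{N}$ has finite rank, so its principal symbol vanishes. With $\zeta=\xi+\sqrt{-1}J\xi$, this says that $(\zeta\circ\mathcal{N})\wedge\bar\zeta=0$ for every $(1,0)$-covector $\zeta$. The left side is sesquilinear in $\zeta$. By polarization, $(\zeta\circ\mathcal{N})\wedge\bar\zeta'=0$ for all $(1,0)$-covectors $\zeta,\zeta'$. Since $n\geqslant3$, the $(0,2)$-form $\zeta\circ\mathcal{N}$ vanishes for all $\zeta$. Thus $\mathcal{N}=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $Z^k$ be defined from $(\omega,J_0)$, and let $\pi_0$ be the projection onto $\Lambda^{J_0,-}M$. For a $C^{2,\gamma}$ almost-complex structure $J$ near $J_0$ and a small $\psi\in Z^2$, put
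\[
\Phi(J,\psi)=\Big(\pi_0\big((\omega+\psi)^{J,-}\big),\ \mathring{s}^\nabla(\omega+\psi,J)\Big)\ \in\ C^{2,\gamma}(\Lambda^{J_0,-}M)\times C^{0,\gamma}_0(M),
\]
where the circle means that the mean value is subtracted. The map $\Phi$ is smooth, and $\pi_0$ is injective on $\Lambda^{J,-}M$. Hence $\Phi(J,\psi)=0$ exactly when $(\omega+\psi,J)$ is an almost-K\"ahler metric with constant $s^\nabla$. By \eqref{eq7},
\[
\frac{\partial\Phi}{\partial\psi}\Big|_{(J_0,0)}(\dot\psi)=\big(\dot\psi^{J_0,-},\,L\Lambda_\omega\dot\psi\big).
\]
This is an isomorphism, by Lemma \ref{l2} and non-degeneracy. The implicit function theorem gives a unique small solution $\psi_J$ for each $J$ near $J_0$, and $\partial\Phi/\partial\psi$ is invertible at $(J,\psi_J)$. We set $\omega_J=\omega+\psi_J$.

We now show that $\omega_J$ is smooth when $J$ is. Suppose that $\omega_J$ is of class $C^{k,\gamma}$ with $k\geqslant2$, and write $\omega_J^2=e^F\omega^2$. By \eqref{eq1} and \eqref{eq4},
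\[
2\,dJdF\wedge\omega_J=4\rho(J,\omega^2)\wedge\omega_J-s^\nabla\omega_J^2 .
\]
This is a linear elliptic equation for $F$ with $C^{k,\gamma}$ coefficients and right side, so $F\in C^{k+2,\gamma}$. Next let $Y$ be a smooth vector field, and write $\Lie_Y\omega_J=da$ with $\delta^{g_0}a=0$. Differentiating $\omega_J^{J,-}=0$ and $\omega_J^2=e^F\omega^2$ along $Y$, we see that the self-dual part $d^+a$ for the metric $(\omega_J,J)$ is of class $C^{k,\gamma}$. The operator $\delta^{g_0}\oplus d^+$ is elliptic with $C^{k,\gamma}$ coefficients, so $a\in C^{k+1,\gamma}$. As $Y$ is arbitrary, $\omega_J\in C^{k+1,\gamma}$. By induction $\omega_J$ is smooth.

The same two steps apply to the linearized equation at $(J,\psi_J)$. Its second component is the Laplacian of $\Lambda_{\omega_J}\dot\psi$ plus terms of order zero in $\dot\psi$. Moreover, the closed form $\dot\psi$ is as regular as the pair $(\dot\psi^{J,-},\Lambda_{\omega_J}\dot\psi)$. So $\partial\Phi/\partial\psi$ is an isomorphism from $Z^{k+2}$ onto $C^{k+2,\gamma}\times C_0^{k,\gamma}$ for every $k$. The implicit function theorem in these spaces shows that $J\mapsto\omega_J$ is smooth in every $C^{k,\gamma}$.

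Finally, suppose that $J\in AK_\omega$ and $h^-_J=b^+-1$. Then $[\omega]$ and the classes of the closed $J$-anti-invariant forms span a maximal positive subspace for the intersection form. The class $[\psi_J]$ is orthogonal to $[\omega]$ because it lies in $H$. It is orthogonal to the other classes because $\psi_J$ is $J$-invariant. Hence $[\psi_J]^2\leqslant0$. The intersection form is positive definite on $H$, so $[\psi_J]=0$. \qed

\section{Proof of Theorem \ref{th2}}

By Moser's lemma, a HEAK metric $(\omega,J)$ is stable if and only if the following holds. For every smooth family $J_t\in AK_\omega$ with $J_0=J$ there is, for small $t$, a smooth family of $J_t$-compatible symplectic forms $\omega_t\in[\omega]$, with $\omega_0=\omega$ and $s^\nabla(\omega_t,J_t)$ constant. The two descriptions are related by $\phi_t^\ast\omega_t=\omega$.

If $2n=4$ and $b^+=1$, then $H=0$, so a non-degenerate metric is stable by Theorem \ref{th1}.

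Conversely, {\it assume from now on that $(\omega,J)$ is stable}. Given $h\in\mathcal{T}_J$, we apply this to $J_t=Je^{-tJh}$, for which $\dot J_0=h$. The forms $\omega_t-\omega$ are exact and $J_t$-invariant, so $\dot\omega_0$ is exact and $J$-invariant. The constant $s^\nabla(\omega_t,J_t)$ does not depend on $t$. By Lemma \ref{l1} and \eqref{eq7}, the function $f=\Lambda_\omega\dot\omega_0\in C^\infty_0(M)$ therefore satisfies
\begin{equation}\label{eq10}
\dot\omega_0=Pf,\qquad Lf=-\mathcal{S}h .
\end{equation}
Theorem \ref{th2} follows from the next three propositions.

\begin{proposition}\label{p1}
The dimension of $M$ is $4$.
\end{proposition}
\begin{proof}
Suppose that $2n\geqslant6$. We will find $\mathcal{N}\not\equiv0$ such that $W=\{f:Pf\cdot\mathcal{N}=0\}$ satisfies $L(W)\supset\mathcal{K}^\perp$. Since $\mathcal{K}$ and $\ker L$ are finite-dimensional, $W$ then has finite codimension, contrary to Lemma \ref{l3}.

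If $J$ is not integrable, we take $\mathcal{N}=N_J$. The inclusion follows from \eqref{eq6}, \eqref{eq9} and \eqref{eq10}.

Suppose that $J$ is integrable, and let $\dot N(h)$ be the derivative of the Nijenhuis tensor in the direction $h$. It satisfies $\dot N(h)(JX,Y)=-J\dot N(h)(X,Y)$. Up to a non-zero constant it is $\bar\partial h$, where $h$ is viewed as a $T^{1,0}M$-valued $(0,1)$-form. The symbol $h\mapsto\xi^{0,1}\wedge h$ is not zero on $V_J$, so we can fix $h_0$ with $\mathcal{N}:=\dot N(h_0)\not\equiv0$.

For any function $v$, integrability gives $\mathcal{S}^\ast v=-\frac12\Lie_{JX_v}J$, and hence $\dot N(\mathcal{S}^\ast v)=0$ by naturality. Take $h=h_0+\mathcal{S}^\ast v$. By \eqref{eq9} for $J_t$, we have $(\omega_t-\omega)\cdot N_{J_t}=0$. The coefficient of $t^2$ is $Pf\cdot\mathcal{N}$, so $f\in W$. As $v$ varies, $Lf=-\mathcal{S}h_0-\mathcal{S}\mathcal{S}^\ast v$ runs over all of $\mathcal{K}^\perp$, by \eqref{eq6}.
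\end{proof}

The next argument uses the quadratic term of the moment map, which plays a similar role in the K\"ahler case \cite{sze}.

\begin{proposition}\label{p2}
The metric is non-degenerate.
\end{proposition}
\begin{proof}
By \eqref{eq6} and \eqref{eq10}, $\mathcal{K}^\perp\subset\mathrm{im}\,L=(\ker L)^\perp$. Together with \eqref{eq8} this gives $\ker L=\mathcal{K}$. Suppose that there is $u\neq0$ in $\mathcal{K}$. Put $X=X_u$ and
\[
q(h,k)=\Omega(\Lie_Xh,k).
\]
The bilinear form $q$ is symmetric, since $\Omega$ is skew and invariant under the flow of $X$. We will show that $q$ has finite rank on $\ker\mathcal{S}$, and then that this is impossible.

Since $\ker L\neq0$, we have $\lambda>0$, so $c_1\cdot[\omega]>0$. By a theorem of Taubes \cite{tau}, a compact symplectic $4$-manifold with this property has $b^+=1$. Lemmas \ref{l1} and \ref{l2} then show that $Pf$ is $J$-invariant for all $f$. For $f\in\mathcal{K}$, define $Y_f$ by $\iota_{Y_f}\omega=\mathbb{G}d^cf$, and put $k_f=\Lie_{Y_f}J$. As $\Lie_{Y_f}\omega=-Pf$ is $J$-invariant, $k_f$ lies in $\mathcal{T}_J$. For $v\in\mathcal{K}$ the flow of $X_v$ preserves $\omega$ and $J$, so $\Lie_{X_v}k_f=k_{\{v,f\}}$, where $\{v,f\}=X_vf$. Thus the trilinear form $\Omega(\Lie_{X_v}k_f,k_{f'})$ on $\mathcal{K}$ is skew in $(v,f)$ and symmetric in $(f,f')$. Such a form is zero. In particular
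\begin{equation}\label{eq11}
q(k_f,k_f)=0\qquad\text{for all }f\in\mathcal{K}.
\end{equation}

Now let $h\in\ker\mathcal{S}$, so that the function $f$ in \eqref{eq10} lies in $\mathcal{K}$. Let $\tilde J_t=\phi_t^\ast J_t$, and let $k$ be its derivative at $t=0$. Since $s^\nabla(\omega,\tilde J_t)$ is a fixed constant, \eqref{eq5} at $\tilde J_t$ gives
\[
\Omega_{\tilde J_t}\big(\Lie_X\tilde J_t,\tfrac{d}{dt}\tilde J_t\big)=0 .
\]
Differentiating at $t=0$ and using $\Lie_XJ=0$, we get $q(k,k)=0$.

From $\phi_t^\ast\omega_t=\omega$ we see that $\dot\phi_0=Y_f+Y'$ with $Y'$ symplectic. Hence $k=h+k_f+k'$, where $k'=\Lie_{Y'}J$. Both $k$ and $k'$ lie in $\ker\mathcal{S}$. Moreover $\Lie_Xk'=\Lie_{[X,Y']}J$ and $[X,Y']$ is Hamiltonian, so $q(k',\cdot)$ vanishes on $\ker\mathcal{S}$ by \eqref{eq5}. Using \eqref{eq11}, we obtain
\[
0=q(k-k',k-k')=q(h,h)+2q(h,k_f).
\]
So $q(h,h)=0$ whenever $h\in\ker\mathcal{S}$ is $q$-orthogonal to the finite-dimensional space $\{k_f:f\in\mathcal{K}\}$. Therefore $q$ has finite rank on $\ker\mathcal{S}$.

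The orthogonal projection onto $\ker\mathcal{S}$ is $\Pi=1-\mathcal{S}^\ast(\mathcal{S}\mathcal{S}^\ast)^{-1}\mathcal{S}$. It is a pseudodifferential operator of order zero, whose symbol $\pi_\xi$ is the orthogonal projection onto a real hyperplane of the $6$-dimensional fibre of $V_J$. We have shown that $\Pi J\Lie_X\Pi$ has finite rank. So its principal symbol $\sqrt{-1}\,\xi(X)\,\pi_\xi J\pi_\xi$ vanishes. But the hyperplane contains a complex line, so $\pi_\xi J\pi_\xi\neq0$. Hence $X=0$, a contradiction.
\end{proof}

\begin{proposition}\label{p3}
We have $b^+=1$.
\end{proposition}
\begin{proof}
By Proposition \ref{p2} and \eqref{eq8}, $L$ is invertible and $\mathcal{K}=0$. So $f=-L^{-1}\mathcal{S}h$ runs over all of $C^\infty_0(M)$ as $h$ varies. Let $\beta=w\omega+\beta^{J,-}$ be a harmonic self-dual form with $\int_Mw=0$. We must show that $\beta=0$.

Since $\dot\omega_0$ is exact and $J$-invariant,
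\[
0=\int_M\dot\omega_0\wedge\beta=\int_Mwf\qquad\text{for all }f\in C^\infty_0(M).
\]
Hence $w=0$, and $\beta$ is $J$-anti-invariant.

Let $\beta_t=\beta^{J_t,-}$. Its derivative at $t=0$ is
\[
Bh=-\tfrac12\big(\beta(h\cdot,J\cdot)+\beta(J\cdot,h\cdot)\big).
\]
The form $Bh$ is $J$-invariant, and it is primitive because $\beta_t\wedge\omega=0$. So it is anti-self-dual. Now $(\omega_t-\omega)\wedge\beta_t=0$ pointwise, while $\int_M(\omega_t-\omega)\wedge\beta=0$ by Stokes' theorem. Thus $\int_M(\omega_t-\omega)\wedge(\beta_t-\beta)=0$. The coefficient of $t^2$ gives
\[
\langle PL^{-1}\mathcal{S}h,\,Bh\rangle_{L^2}=0\qquad\text{for all }h\in\mathcal{T}_J .
\]
So the order zero operator $B^\ast PL^{-1}\mathcal{S}$ is skew-adjoint. Its principal symbol is real, and is therefore skew-symmetric. For a unit vector $e$ we have $(Bh)(e,Je)=-\beta(e,he)$. With the symbols of $P$ and $\mathcal{S}$ given above, skew-symmetry reads
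\[
g(he,Je)\,\beta(e,he)=0\qquad\text{for all }h\in V_J .
\]
The vector $he$ is arbitrary. Hence the product of the linear forms $g(\cdot,Je)$ and $\beta(e,\cdot)$ vanishes, and so $\beta(e,\cdot)=0$. As $e$ is arbitrary, $\beta=0$.
\end{proof}

\begin{example}\label{ex1}
Let $M=\Sigma\times\Sigma$, where $\Sigma$ is a compact hyperbolic surface, and let $(\omega,J_0)$ be the product K\"ahler--Einstein metric. Here $\lambda<0$ and $h^-_{J_0}=b^+-1>0$. By Theorem \ref{th2} there is a smooth family $J_t\in AK_\omega$ for which the required isotopy does not exist. We claim that there is not even a family $\tilde J_t\in AK_\omega$ of constant Hermitian scalar curvature, converging smoothly to $J_0$ as $t\to0$, such that $J_t=\chi_t^\ast\tilde J_t$ for some {\it arbitrary} diffeomorphisms $\chi_t$.

Suppose that there is one. The maps $\chi_t$ are pseudoholomorphic, so every local function $y$ satisfies
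\[
\Delta^{g_t}(y\circ\chi_t)=-\Lambda_\omega\,\chi_t^\ast(d\tilde J_tdy).
\]
By elliptic regularity, a local bound on $d\chi_t$ gives local bounds on all derivatives. If $\sup|d\chi_t|$ were unbounded as $t\to0$, rescaling at a maximum point, as in \cite{bro}, would produce a non-constant holomorphic map $\mathbb{C}^2\to(M,J_0)$. This is impossible, since $M$ is covered by the bidisc. The same applies to $\chi_t^{-1}$. Hence, along any sequence $t\to0$, the maps $\chi_t$ subconverge smoothly to a biholomorphism. A biholomorphism preserves the K\"ahler--Einstein form, so $\chi_t^\ast\omega\to\omega$. Also $[\chi_t^\ast\omega]=[\omega]$, because $\chi_t$ preserves $c_1$. By the uniqueness in Theorem \ref{th1}, $\chi_t^\ast\omega=\omega_{J_t}$ for small $t$. Thus the smooth family $\omega_{J_t}$ stays in the class $[\omega]$, contrary to the choice of $J_t$.

In particular, the condition $h^-_{J_0}=b^+-1$ alone does not suffice in \cite[Theorem 1.1]{lej2}, contrary to a remark which follows that theorem in the arXiv version.
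\end{example}

\section{Proof of Theorem \ref{th3}}

Fix a connection $D$ as in \eqref{eq2}. For $J\in AK_\omega$ and $S\in\mathcal{T}_J$, the path $J_\tau=Je^{\tau S}$ satisfies $\dot J_\tau J_\tau=S$. Integrating \eqref{eq3} along it, we get
\begin{equation}\label{eq12}
\rho^\nabla_{Je^S}=\rho^\nabla_J+dA(J,S),
\end{equation}
where
\begin{equation}\label{eq13}
A(J,S)=\tfrac12\,\mathrm{div}^D(Je^S-J)+\tfrac14\int_0^1\tr\big(S\,D(Je^{\tau S})\big)\,d\tau .
\end{equation}
We have $A(J,0)=0$, and the derivative of $A(J,\cdot)$ at $0$ is $S\mapsto\mathcal{D}_J(JS)$. We first show that a small, rapidly rotating $S$ makes $A(J,S)$ close to a prescribed form $b^2dx$. We write $j^k$ for $k$-jets.

\begin{lemma}\label{l4}
Let $2n\geqslant4$ and let $x$ be, up to sign, a coordinate function of a Darboux chart $U$. Over $U$ there is an element $Q(J)\in V_J$, depending smoothly on the point and on the value of $J$ at that point, with the following property. For $J\in AK_\omega$, a function $b$ supported in $U$ and $0<\epsilon\leqslant1$, put
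\[
S_\epsilon(J,b)=\epsilon\,b\,e^{\theta J}Q(J),\qquad\theta=-x/\epsilon^2 .
\]
Then
\[
A\big(J,S_\epsilon(J,b)\big)=b^2dx+\epsilon\,R(\epsilon,\theta,j^1J,j^1b),
\]
where $R$ is smooth in all its arguments up to $\epsilon=0$, is $2\pi$-periodic in $\theta$, and vanishes when $j^1b=0$.
\end{lemma}
\begin{proof}
Since $n\geqslant2$, there is a coordinate vector field $v$ in $\ker dx$ which is independent of $X_x$. The complex line spanned by $X_x$ and $JX_x$ meets $\ker dx$ only in $\mathbb{R}X_x$, so it does not contain $v$. Let $e$ be the normalized component of $v$ orthogonal to this line. Then $dx(e)=dx(Je)=0$. We put
\[
Q(J)=2\big(g(e,\cdot)\,e-g(Je,\cdot)\,Je\big).
\]
The endomorphism $S=S_\epsilon(J,b)$ lies in $V_J$ and takes its values in $\ker dx$. Its eigenvalues are $\pm2\epsilon b$ on the plane spanned by $e$ and $Je$, and it vanishes on the orthogonal complement.

Treat $\theta$ as an independent variable. Then $\partial_\theta S=JS$, and $S^2$ does not depend on $\theta$. Hence
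\[
\partial_\theta(Je^{\tau S})=-\sinh(\tau S).
\]
Both $S$ and $Je^S-J$ are divisible by $\epsilon$. So the terms of \eqref{eq13} in which the derivative does not fall on $\theta$ are of the form $\epsilon R$. As $d\theta=-\epsilon^{-2}dx$, the remaining terms are
\[
\frac1{2\epsilon^2}\,dx\circ\sinh S+\frac1{4\epsilon^2}\Big(\int_0^1\tr\big(S\sinh(\tau S)\big)\,d\tau\Big)dx .
\]
The first one vanishes, because $S$ takes its values in $\ker dx$. The second one is
\[
\frac{\tr(\cosh S-1)}{4\epsilon^2}\,dx=\frac{\cosh(2\epsilon b)-1}{2\epsilon^2}\,dx ,
\]
which differs from $b^2dx$ by a term of the form $\epsilon R$.
\end{proof}

We turn to the theorem. Using a fixed metric, put $\alpha_t=\delta\,\mathbb{G}(\sigma-\rho^\nabla_{J_t})$, so that $d\alpha_t=\sigma-\rho^\nabla_{J_t}$. For (a) we set $r(t)\equiv1$. For (b) we first reparametrize the family, changing it by an arbitrarily small amount, so that $J_t=J_0$ on some interval $[0,t_0]$. Then $\alpha_t=0$ on this interval. We choose a smooth function $r:[0,1]\to[0,1]$ with $r(0)=0$ and $r(t)=1$ for $t\geqslant t_0/2$. In both cases
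\begin{equation}\label{eq14}
r(t)^2\alpha_t=\alpha_t .
\end{equation}
We write $\mathcal{D}_t=\mathcal{D}_{J_t}$. The unknown will be a $1$-form $a$ in the open unit ball $\mathcal{B}$ of $C^{2,\gamma}$.

\medskip
{\it Step 1: approximate solutions.} Cover $M$ by finitely many Darboux charts, and take functions $\chi_k$ supported in them with $\sum\chi_k^2=1$. In the $k$-th chart, a covector $\beta=\sum\beta_jdx^j$ satisfies
\[
\chi_k^2\,\beta=\sum_j\Big(\chi_k\sqrt{C+\beta_j}\Big)^2dx^j+\sum_j\big(\chi_k\sqrt C\big)^2d(-x^j).
\]
Taking $C$ large, we get a decomposition
\[
\beta=\sum_{i=1}^mb_i(\beta)^2\,dx_i,
\]
valid on a neighbourhood of the closure of the set of values of $\alpha_t+a$, for $t\in[0,1]$ and $a\in\mathcal{B}$. Here each $x_i$ is as in Lemma \ref{l4}, and $b_i$ is a smooth function of the covector $\beta$, supported over a compact subset of the corresponding chart.

Let $\epsilon_1,\dots,\epsilon_m>0$. For $(t,r,a)\in[0,1]^2\times\mathcal{B}$, define
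\begin{align*}
S_0&=-rJ_t\mathcal{D}_t^\ast a, & J^{(0)}&=J_te^{S_0},\\
S_i&=S_{\epsilon_i}\big(J^{(i-1)},\,r\,b_i(\alpha_t+a)\big), & J^{(i)}&=J^{(i-1)}e^{S_i},
\end{align*}
where the $i$-th step uses the function $x_i$. Put
\[
\mathcal{A}(t,r,a)=A(J_t,S_0)+\sum_{i=1}^mA(J^{(i-1)},S_i).
\]
By \eqref{eq12}, when $a$ is smooth,
\begin{equation}\label{eq15}
\rho^\nabla_{J^{(m)}}=\rho^\nabla_{J_t}+d\mathcal{A}(t,r,a).
\end{equation}
By Lemma \ref{l4},
\[
\mathcal{A}=r^2\alpha_t+\mathcal{G}+\mathcal{E},\qquad \mathcal{G}=A(J_t,S_0)+r^2a,\qquad\mathcal{E}=\sum_{i=1}^m\epsilon_iR_i .
\]
Note that $\mathcal{G}$ does not depend on the $\epsilon_i$.

Once $\epsilon_1,\dots,\epsilon_{i-1}$ are fixed, $J^{(i-1)}$ is a fixed smooth function of $(t,r,j^1a)$. So $R_i$ is a fixed smooth function of $(\epsilon_i,\theta,t,r,j^2a)$, periodic in $\theta$ and evaluated at $\theta=-x_i/\epsilon_i^2$. It follows that $\epsilon_iR_i$, and each of its partial derivatives in $(r,j^2a)$, has $C^{0,\gamma}$-norm
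\[
O(\epsilon_i^{1-2\gamma})=O(\epsilon_i^{1/2}),
\]
uniformly on $[0,1]^2\times\mathcal{B}$. Given $\kappa>0$, we can therefore choose $\epsilon_1,\dots,\epsilon_m$ one after the other so that
\begin{equation}\label{eq16}
\|J^{(m)}-J^{(0)}\|_{C^0}\leqslant\kappa,\qquad\|\partial^l\mathcal{E}\|_{C^{0,\gamma}}\leqslant\kappa\quad(0\leqslant l\leqslant3).
\end{equation}
Here $\partial^l$ is any partial derivative of order $l$ in $(r,j^2a)$. In particular, as a map from $[0,1]\times\mathcal{B}$ to $C^{0,\gamma}$, $\mathcal{E}(t,\cdot,\cdot)$ is $O(\kappa)$ together with its first three derivatives. From now on the implied constants do not depend on $t$, $\kappa$ or the $\epsilon_i$.

\medskip
{\it Step 2: exact solutions.} By \eqref{eq14} and \eqref{eq15}, it is enough to solve $\mathcal{G}+\mathcal{E}=0$ with $r=r(t)$. This equation degenerates at $r=0$, so we rescale it. Let $\Pi$ be the $L^2$-projection, for the metric of $J_0$, onto $\ker\mathcal{D}_0^\ast$. This kernel is a finite-dimensional space of smooth forms. With $r=r(t)$, put
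\[
\mathcal{F}(t,a)=\big(r^{-1}(1-\Pi)+r^{-2}\,\Pi\big)(\mathcal{G}+\mathcal{E}),
\]
and define $\mathcal{F}^0$ in the same way without $\mathcal{E}$. Where $r=1$, and so everywhere in case (a), the first factor is the identity.

In case (b), let $t\leqslant t_0$, so that $J_t=J_0$ and $\mathcal{A}=\mathcal{G}+\mathcal{E}$. All the $S_i$ vanish at $r=0$. Hence $\mathcal{A}$ and $\mathcal{G}$ vanish at $r=0$, and their $r$-derivatives there lie in the image of $\mathcal{D}_0$, which $\Pi$ annihilates. The same is then true of $\mathcal{E}$. Taylor's formula gives
\[
r^{-1}\mathcal{E}=\int_0^1\partial_r\mathcal{E}(t,\tau r,a)\,d\tau,\qquad
r^{-2}\,\Pi\mathcal{E}=\int_0^1(1-\tau)\,\Pi\,\partial_r^2\mathcal{E}(t,\tau r,a)\,d\tau,
\]
and likewise for $\mathcal{G}$.

Thus, in both cases, $\mathcal{F}$ and $\mathcal{F}^0$ are smooth maps $[0,1]\times\mathcal{B}\to C^{0,\gamma}$. By \eqref{eq16}, $\mathcal{F}-\mathcal{F}^0$ and its derivative in $a$ are $O(\kappa)$. The map $\mathcal{F}^0$ is independent of $\kappa$, and
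\[
\mathcal{F}^0(t,0)=0,\qquad T_t:=\frac{\partial\mathcal{F}^0}{\partial a}(t,0)=\mathcal{D}_t\mathcal{D}_t^\ast+r(t)(1-\Pi)+\Pi .
\]
For each $t$, either $r(t)=1$ or $J_t=J_0$. Either way $T_t$ is self-adjoint and positive. Being elliptic, it is an isomorphism $C^{2,\gamma}\to C^{0,\gamma}$.

Since $[0,1]$ is compact, there is a fixed small closed ball in $\mathcal{B}$ on which $a\mapsto a-T_t^{-1}\mathcal{F}(t,a)$ is a contraction with constant $\frac12$, for all $t$ and all small $\kappa$. We obtain a solution $a_t$ of $\mathcal{F}(t,a_t)=0$, depending smoothly on $t$. It satisfies $\|a_t\|_{C^{2,\gamma}}=O(\kappa)$, and $\partial\mathcal{F}/\partial a$ is invertible at $(t,a_t)$.

\medskip
{\it Step 3: regularity.} The expression $\mathcal{H}=r^{-1}(\mathcal{G}+\mathcal{E})$ is a smooth function of $(t,r,j^2a)$, also at $r=0$. We have $\mathcal{H}=(1-\Pi+r\Pi)\mathcal{F}$, so $a_t$ solves the second order system $\mathcal{H}=0$. By \eqref{eq16} and the bound on $a_t$, the principal symbol of its linearization at $a_t$ differs by $O(\kappa)$ from that of $\mathcal{D}_t\mathcal{D}_t^\ast$. So the system is elliptic for small $\kappa$, and $a_t$ is smooth by Schauder theory.

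The difference $\mathcal{F}-\mathcal{H}$ takes its values in $\ker\mathcal{D}_0^\ast$. By elliptic regularity, $\partial\mathcal{F}/\partial a$ at $(t,a_t)$ is therefore an isomorphism $C^{k+2,\gamma}\to C^{k,\gamma}$ for every $k$. The implicit function theorem in these spaces shows that $a_t$ is smooth on $[0,1]\times M$.

We now set $\tilde J_t=J^{(m)}(t,r(t),a_t)$. This is a smooth family in $AK_\omega$, and $\|\tilde J_t-J_t\|_{C^0}=O(\kappa)$. By \eqref{eq15}, its Hermitian Ricci form is $\rho^\nabla_{J_t}+d\alpha_t=\sigma$. In case (b), $\tilde J_0=J_0$ because $r(0)=0$. In case (a), $\partial\mathcal{A}/\partial a=\partial\mathcal{F}/\partial a$ is onto the smooth $1$-forms. By \eqref{eq15}, the derivative of $\rho^\nabla$ at $\tilde J_t$ is onto the exact $2$-forms. So the image of $\mathcal{S}$ at $\tilde J_t$ contains $\Delta^gu=-\Lambda_\omega dd^cu$ for every $u$, and $\mathcal{K}=0$ by \eqref{eq6}. This proves Theorem \ref{th3}. \qed

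\begin{proof}[Proof of Corollary \ref{c1}]
For (i), take any $J\in AK_\omega$ and choose $u$ such that $\Lambda_\omega\rho^\nabla_J-\Delta^gu$ is constant. Then $\sigma=\rho^\nabla_J+dd^cu$ has constant trace $\Lambda_\omega\sigma$. This trace involves only $\omega$, so Theorem \ref{th3} for a constant family gives (i).

For (ii) and (iii) we take $\sigma=\lambda\omega$. Let $0=\mu_0<\mu_1\leqslant\cdots$ be the eigenvalues of $\Delta^g$ on functions. By the min-max principle they are continuous in $J$ for the $C^0$-topology. For a function $u$, put
\[
S_u=du\otimes\mathrm{grad}\,u-d^cu\otimes J\,\mathrm{grad}\,u\ \in\ \mathcal{T}_J .
\]
The metrics $g_\tau$ of $Je^{\tau S_u}$ all have the same volume form, and
\begin{equation}\label{eq17}
|du|^2_{g_\tau}=e^{-\tau|du|_g^2}\,|du|^2_g .
\end{equation}

The condition that $2\lambda$ is not a positive eigenvalue is $C^0$-open. It is also dense. Indeed, let $u$ be an eigenfunction with eigenvalue $2\lambda>0$. The derivatives at $\tau=0$ of the eigenvalues of $g_\tau$ issuing from $2\lambda$ are the eigenvalues of the quadratic form $w\mapsto\frac{d}{d\tau}\big|_{\tau=0}\int_M|dw|^2_{g_\tau}$ on the eigenspace. By \eqref{eq17}, this form takes the value $-\int_M|du|^4\neq0$ at $u$. So the multiplicity of $2\lambda$ drops for small $\tau\neq0$, and finitely many such steps remove it. Theorem \ref{th3} now gives the first claim of (ii), and Theorem \ref{th1} gives the second.

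For (iii), take $J\in AK_\omega$ and $k$ with $\mu_k(J)>2\lambda$. Let $u_0,\dots,u_k$ be non-zero functions with disjoint supports, and put $S=\sum S_{u_j}$. By \eqref{eq17} and min-max, $\mu_k(Je^{\tau S})\to0$ as $\tau\to\infty$. So there is a smooth path in $AK_\omega$ along which $\mu_k-2\lambda$ changes sign. We approximate it by a path of HEAK metrics satisfying (a). At some point of the new path, $\mu_k=2\lambda$.
\end{proof}

\begin{example}\label{ex2}
Let $M$ be the blow-up of $\mathbb{CP}^2$ at one or two points, with a toric symplectic form in the class $2\pi c_1(M)$. The Futaki invariant rules out toric HEAK metrics \cite{lej,lej2}. Nevertheless, by Corollary \ref{c1} and Theorem \ref{th2}, there are stable HEAK metrics arbitrarily $C^0$-close to any compatible toric K\"ahler metric.
\end{example}

\begin{remark}
Theorem \ref{th1} is local in $J$. When $\lambda>0$ it has to be: the complex surfaces of Example \ref{ex2} have non-reductive automorphism groups, and so have no K\"ahler metric of constant scalar curvature. When $2n=4$ and $2\pi c_1(M)=\lambda[\omega]$ with $\lambda\leqslant0$, we do not know whether the open, $C^0$-dense set in Corollary \ref{c1}(ii) can be taken to be all of $AK_\omega$.
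\end{remark}

\end{document}
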